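\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\Ranges}{\mathcal{R}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\dotp}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\def\mparagraph#1{\par\medskip\noindent\textbf{#1.}\quad}

\title{A Simple Hardness Proof for $k$-Regret Minimizing Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-regret minimizing set is a small subset of a database whose best item, under every non-negative linear scoring function, is nearly as good as the $k$-th best item of the whole database. Agarwal, Kumar, Sintos, and Suri showed that finding a smallest such set is $\NP$-complete for all dimensions $d\ge3$ and all $k\ge2$. Their proof relies on realizing a planar graph as a convex polytope, which is then repositioned using polar duality.

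We give a short proof that needs neither step. We start from vertex cover in planar graphs, draw the graph on a grid, and turn the grid points into database items by one explicit formula. The same instance serves for zero regret and for small positive regret, and it consists of distinct points with polynomially bounded integer coordinates.
\end{abstract}

\section{Introduction}

When the items of a database have several attributes, users who weigh those attributes differently will disagree on which item is best. Regret minimization, introduced by Nanongkai et al.~\cite{NSLLX}, looks for one short list on which every user finds a nearly best item. Chester et al.~\cite{CTVW} relaxed the benchmark from the best item to the $k$-th best. They solved the resulting problem in the plane and proved it $\NP$-hard when the dimension is unbounded. Hardness in three dimensions was established by Agarwal et al.~\cite{AKSS} and by Cao et al.~\cite{Cao}. The purpose of this paper is to give an elementary proof of the theorem of Agarwal et al.

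\mparagraph{Our Model}
We use the notation of~\cite{AKSS}. Let $\PP$ be a set of $n$ points in $\R^d$ with non-negative rational coordinates, and let $1\le k\le n$. A \emph{preference} is a nonzero vector $u\in\R^d$ with non-negative coordinates, and the \emph{score} of a point $p$ is $\omega(u,p)=\dotp{u}{p}$. We write $\omega_k(u,\PP)$ for the $k$-th largest score in $\PP$, counted with multiplicity, and $\omega(u,\QQ)$ for the largest score in a nonempty subset $\QQ\subseteq\PP$. For $0\le\epsilon<1$, the subset $\QQ$ is a \emph{$(k,\epsilon)$-regret set} if
\[
  \omega(u,\QQ)\ \ge\ (1-\epsilon)\,\omega_k(u,\PP)\qquad\text{for every preference } u.
\]
Scaling $u$ does not affect this inequality. Given $\PP$, a rational $\epsilon$, and an integer $r$, the \emph{RMS problem} asks whether $\PP$ has a $(k,\epsilon)$-regret set of size at most $r$.

\mparagraph{Our results}
We prove that the RMS problem is $\NP$-complete for every fixed $d\ge3$ and $k\ge2$, both when $\epsilon=0$ and when $\epsilon$ is required to be positive (Theorem~\ref{thm:main}). The proof has two parts.

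\medskip
(I) For membership in $\NP$, we observe that if a set is not a regret set, then a witness can be obtained by solving $d+1$ linear equations. No arrangement has to be built.

\medskip
(II) For hardness, we use squared distances as attributes, so that ranking items by score becomes ranking planar sites by distance from a query point. The sites are the points of a grid on which a planar graph has been drawn. Sites off the drawing carry $k$ items and sites on it carry $k-1$. A regret set must then use every site off the drawing, together with a vertex cover of the sites on it. The key geometric fact is that the grid points in a disk are connected.

\medskip
The reduction in~\cite{AKSS} starts from the hardness of vertex cover on convex polytopes, which Das and Goodrich~\cite{DG} derive from an algorithmic version of Steinitz's theorem. It then polarizes, transforms, and polarizes the polytope again so that non-negative preferences expose all of its edges. Further steps choose a positive $\epsilon$ from the cells of an arrangement and extend the result to larger $k$. Our reduction does without the polytope and its transformations, and it treats all $d\ge3$, all $k\ge2$, and both cases of $\epsilon$ in a single argument.

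\section{RMS is NP-Complete in Three or More Dimensions}

We first check membership in $\NP$ and then describe the reduction.

\subsection{Membership in NP}

\begin{lemma}\label{lem:np}
For fixed $d$, one can decide in polynomial time, given $\PP$, $\QQ$, $k$, and $\epsilon$, whether $\QQ$ is a $(k,\epsilon)$-regret set of $\PP$.
\end{lemma}

\begin{proof}
The set $\QQ$ fails exactly when, for some preference $u$, at least $k$ points $p\in\PP$ satisfy $(1-\epsilon)\dotp{u}{p}>\omega(u,\QQ)$. By scaling $u$, this happens if and only if some $(u,t)\in\R^{d+1}$ satisfies
\[
 u\ge0,\qquad \dotp{u}{q}\le t\ \text{ for all } q\in\QQ,\qquad
 (1-\epsilon)\dotp{u}{p}\ge t+1\ \text{ for at least $k$ points } p\in\PP.
\]
If there is a solution, fix $k$ such points $p$. The inequalities then define a nonempty polyhedron in the non-negative orthant. This polyhedron has a vertex, and the vertex is again a solution. It therefore suffices to take each choice of $d+1$ among the at most $d+2n$ inequalities, solve them as equations, and test the solution whenever it is unique. There are $O(n^{d+1})$ choices.
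\end{proof}

\subsection{The Reduction}

Let $\tau(G)$ denote the size of a smallest vertex cover of a graph $G$. We use two classical results.
\begin{enumerate}[(a)]
\item Deciding whether $\tau(G)\le b$, for a planar graph $G$ of maximum degree at most $3$ and an integer $b$, is $\NP$-complete~\cite{GJ}.
\item Such a graph can be drawn in polynomial time on an integer grid of polynomial size, so that the vertices are distinct grid points and the edges are simple paths along grid lines that meet only at common endpoints~\cite{TT}.
\end{enumerate}

\mparagraph{The sites}
Let $(G,b)$ be an instance of (a); we may assume that $G$ has an edge. Take the drawing in (b) and enlarge it by a factor of $6$. It now lies in a square $[0,N]^2$, where $N$ is a polynomially bounded multiple of $6$. Its edges are made of horizontal and vertical segments of length $6$ with endpoints in $(6\mathbb{Z})^2$, which we call \emph{links}. Set
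\[
  X=\{a\in\{0,1,\dots,N\} \mid a\equiv 0,2,3,\text{ or }4 \pmod 6\}.
\]
From now on, \emph{the grid} is the graph on $X\times X$ that joins consecutive points of each row and of each column. Its points cut every link into four pieces, of lengths $2,1,1,2$.

On each edge of $G$, choose one link and discard its midpoint. The remaining grid points are the \emph{sites}. Let $V$ be the set of sites on the drawing and $F$ the set of sites off it. Let $H$ be the graph on $V$ in which two sites are adjacent if they are consecutive along a drawn edge (see Figure~\ref{fig:grid}). Finally, define a family of \emph{ranges}
\[
  \Ranges=\bigl\{\{f\}\mid f\in F\bigr\}\ \cup\ \bigl\{\{s,t\}\mid st\text{ is an edge of }H\bigr\}.
\]
A set of sites is a \emph{hitting set} if it meets every range.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.45]
\foreach \a in {-2,0,2,3,4,6,8}
  \foreach \b in {-2,0,2,3,4,6}
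    \fill[gray!60] (\a,\b) circle (0.11);
\draw[thick] (0,0)--(6,0)--(6,6);
\foreach \a/\b in {0/0,2/0,4/0,6/0,6/2,6/3,6/4,6/6}
  \fill (\a,\b) circle (0.19);
\filldraw[fill=white] (3,0) circle (0.19);
\draw[dashed] (3,0) circle (1);
\end{tikzpicture}
\caption{An edge of $G$ with two links becomes a path of seven edges in $H$. Sites of $V$ are black, sites of $F$ are gray, and the discarded point is white. The uneven spacing keeps $F$ away from the dashed circle.}
\label{fig:grid}
\end{figure}

\begin{lemma}\label{lem:count}
The minimum size of a hitting set is $\tau(G)+m$, where $m=|F|+\frac12\bigl(|V|-|V(G)|\bigr)$.
\end{lemma}

\begin{proof}
The minimum is $|F|+\tau(H)$. An edge of $G$ with $g$ links becomes a path of $4g-1$ edges in $H$. This number is odd, so $H$ arises from $G$ by $\frac12(|V|-|V(G)|)$ operations, each replacing an edge $vw$ with a path $v\,v'\,w'\,w$.

Each operation raises $\tau$ by exactly one. An old cover extends to a new one by adding $w'$ if it contains $v$, and $v'$ otherwise. Conversely, if a new cover contains both $v'$ and $w'$, replace the two by $v$. If it contains just one, say $v'$, then it contains $w$, and we delete $v'$.
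\end{proof}

The next lemma says that every range can be cut out by a disk, with room to spare, and that no other disks matter.

\begin{lemma}\label{lem:disks}
\leavevmode
\begin{enumerate}[(i)]
\item For every range $R$ there are $x\in[0,N]^2$ and $\rho\ge0$ such that the sites of $R$ are at distance $\rho$ from $x$, and all other sites are at distance at least $\rho+1$.
\item An open disk that contains no range contains at most one site, and such a site belongs to $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $R=\{f\}$, take $x=f$ and $\rho=0$. Otherwise $R$ consists of two consecutive sites of a link. Let $x$ be their midpoint and $\rho\in\{\frac12,1\}$ their distance from $x$. Any other site on the line of the link is at least one unit farther from $x$. Any site off this line is at distance at least $2\ge\rho+1$, because $X$ contains no number congruent to $\pm1$ modulo $6$.

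(ii) Let $D$ be such a disk, with center $(x_1,x_2)$. It contains no site of $F$, so all of its grid points lie on the drawing. Let $z_i$ be an element of $X$ nearest to $x_i$, for $i=1,2$. If a grid point $(y_1,y_2)$ lies in $D$, then so do $(z_1,y_2)$ and $(z_1,z_2)$, which are no farther from the center, and so does the L-shaped grid path through these three points. Hence any two grid points in $D$ are joined by a simple grid path inside $D$.

Such a path runs along the drawing. Indeed, consider one of its steps, say a horizontal one. It has length at most $2$, so one of its ends has an abscissa not divisible by $6$. That end lies on the drawing, hence in the interior of a horizontal link, and this link contains the whole step.

If $D$ contained two sites, then the first two sites on a path joining them would be adjacent in $H$, and $D$ would contain a range.
\end{proof}

\mparagraph{The point set}
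Fix $d\ge3$ and $k\ge2$. Set $c_1=(0,0)$, $c_2=(2N,0)$, and $c_3=\dots=c_d=(0,2N)$. The triangle $c_1c_2c_3$ contains $[0,N]^2$. Let $M=k(5N^2+1)$. For a site $s$ and an integer $j$, define $p(s,j)\in\R^d$ by
\[
  p(s,j)_i=M-k\norm{s-c_i}^2-j\qquad(1\le i\le d).
\]
The set $\PP$ consists of the points $p(s,j)$ with $0\le j<k$ for $s\in F$, and with $0\le j<k-1$ for $s\in V$. We say that $s$ \emph{owns} these points. Since $2(k-1)\ge k$, the sites of each range together own at least $k$ points. Since $\norm{s-c_i}^2\le5N^2$, all coordinates are integers between $1$ and $M$.

Normalize preferences so that $\sum_iu_i=1$; all scores then lie in $[1,M]$. Associate with $u$ the point $x=\sum_iu_ic_i$ of the plane. Every point of $[0,N]^2$ arises in this way. Expanding $s-c_i=(s-x)+(x-c_i)$ and using $\sum_iu_i(x-c_i)=0$, we obtain
\begin{equation}\label{eq:score}
  \omega\bigl(u,p(s,j)\bigr)=\gamma-k\norm{s-x}^2-j,
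\end{equation}
where $\gamma=M-k\sum_iu_i\norm{x-c_i}^2$ depends only on $u$. The points $p(s,j)$ are distinct: if $p(s,j)=p(s',j')$, then \eqref{eq:score} with $x=s$ gives $j=k\norm{s'-s}^2+j'$, and $j<k$ forces $s=s'$ and $j=j'$.

\begin{lemma}\label{lem:main}
For $0\le\epsilon<1/M$, the minimum size of a $(k,\epsilon)$-regret set of $\PP$ equals the minimum size of a hitting set.
\end{lemma}

\begin{proof}
Let $T$ be a hitting set and put $\QQ=\{p(s,0)\mid s\in T\}$. Given a preference $u$ with associated point $x$, let $\rho$ be the distance from $x$ to $T$. By \eqref{eq:score}, $\omega(u,\QQ)=\gamma-k\rho^2$, and every point with a higher score is owned by a site in the open disk of radius $\rho$ about $x$. This disk misses $T$, so it contains no range. By Lemma~\ref{lem:disks}(ii), its sites own at most $k-1$ points. Thus $\omega(u,\QQ)\ge\omega_k(u,\PP)$, and $\QQ$ is a $(k,\epsilon)$-regret set of size $|T|$.

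Conversely, let $\QQ$ be a $(k,\epsilon)$-regret set, and let $T$ be the set of owners of its points, so that $|T|\le|\QQ|$. Suppose that $T$ misses a range $R$. Take $x$ and $\rho$ from Lemma~\ref{lem:disks}(i), and a preference $u$ associated with $x$. The sites of $R$ own at least $k$ points, so \eqref{eq:score} gives
\[
  \omega_k(u,\PP)\ge\gamma-k\rho^2-(k-1),\qquad
  \omega(u,\QQ)\le\gamma-k(\rho+1)^2\le\gamma-k\rho^2-k.
\]
Since $\epsilon\,\omega_k(u,\PP)\le\epsilon M<1$, we get $\omega(u,\QQ)\le\omega_k(u,\PP)-1<(1-\epsilon)\,\omega_k(u,\PP)$, a contradiction. Hence $T$ is a hitting set.
\end{proof}

The set $\PP$ has at most $k(N+1)^2$ points and can be written down in polynomial time. By Lemmas~\ref{lem:count} and~\ref{lem:main}, for either $\epsilon=0$ or $\epsilon=1/(2M)$, it has a $(k,\epsilon)$-regret set of size at most $b+m$ if and only if $\tau(G)\le b$. Together with Lemma~\ref{lem:np}, this proves the theorem.

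\begin{theorem}\label{thm:main}
For every fixed $d\ge3$ and $k\ge2$, the RMS problem is $\NP$-complete. This holds both for $\epsilon=0$ and for inputs with $\epsilon>0$, even if $\PP$ consists of distinct points whose coordinates are positive integers bounded by a polynomial in $n$.
\end{theorem}

Lemma~\ref{lem:np} does not require $k$ to be fixed, so the problem is also $\NP$-complete for fixed $d\ge3$ when $k$ is part of the input.

\section{Related Work}

The $\NP$-completeness statement is due to Agarwal et al.~\cite{AKSS}. We keep three of their ideas: viewing regret sets as hitting sets, encoding the edges of a graph as top-$2$ sets, and using $k-1$ copies of a point to reach larger $k$. Cao et al.~\cite{Cao} independently proved hardness in three dimensions. Their result also covers $k=1$, which is outside the theorem of~\cite{AKSS} and is not reproved here.

The individual tools in our reduction are standard. Formula~\eqref{eq:score} is the paraboloid lifting that relates nearest neighbors to arrangements of planes~\cite{ES}, written in barycentric coordinates. The observation behind Lemma~\ref{lem:count} goes back to Poljak~\cite{Poljak}, and Clark et al.~\cite{CCJ} combined grid drawings with even subdivisions to prove hardness results for unit disk graphs. The proof of Lemma~\ref{lem:disks}(ii) is a grid version of the well-known fact that the points in a disk induce a connected subgraph of a Delaunay triangulation.

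Auxiliary points that a solution may be assumed to contain have also appeared in other three-dimensional reductions. Knauer and Werner~\cite{KW} use a paraboloid lifting with blocking points to show that finding a largest subset in empty convex position is hard. Bringmann et al.~\cite{BCE} place a graph on a triangular grid, against a background of forced points, to show that volume selection for anchored boxes is hard. What we add is the unevenly spaced grid with its discarded points and its multiplicities $k$ and $k-1$, which lets these tools yield an RMS instance directly.

\section{Conclusion}

We have reduced planar vertex cover to the RMS problem using a grid drawing and one identity for squared distances. The main step is that the lifted grid has exactly the constraints we want: one for each site off the drawing and one for each edge on it. Because every site owns at least one point and every range owns at least $k$, the argument uses $k\ge2$ in an essential way. For $k=1$ the zero-regret problem is solvable by linear programming, so a hardness proof for that case has to exploit a positive $\epsilon$.

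\begin{thebibliography}{99}

\bibitem{AKSS}
P.~K. Agarwal, N.~Kumar, S.~Sintos, and S.~Suri.
Efficient algorithms for $k$-regret minimizing sets.
In \emph{Proc. 16th Int. Symp. on Experimental Algorithms (SEA)}, LIPIcs 75, pages 7:1--7:23, 2017. arXiv:1702.01446.

\bibitem{BCE}
K.~Bringmann, S.~Cabello, and M.~T.~M. Emmerich.
Maximum volume subset selection for anchored boxes.
In \emph{Proc. 33rd Int. Symp. on Computational Geometry (SoCG)}, 2017. arXiv:1803.00849.

\bibitem{Cao}
W.~Cao, J.~Li, H.~Wang, K.~Wang, R.~Wang, R.~C.-W. Wong, and W.~Zhan.
$k$-regret minimizing set: Efficient algorithms and hardness.
In \emph{Proc. 20th Int. Conf. on Database Theory (ICDT)}, LIPIcs 68, pages 11:1--11:19, 2017.

\bibitem{CTVW}
S.~Chester, A.~Thomo, S.~Venkatesh, and S.~Whitesides.
Computing $k$-regret minimizing sets.
\emph{Proc. VLDB Endowment}, 7(5):389--400, 2014.

\bibitem{CCJ}
B.~N. Clark, C.~J. Colbourn, and D.~S. Johnson.
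Unit disk graphs.
\emph{Discrete Math.}, 86:165--177, 1990.

\bibitem{DG}
G.~Das and M.~T. Goodrich.
On the complexity of optimization problems for 3-dimensional convex polyhedra and decision trees.
\emph{Comput. Geom.}, 8(3):123--137, 1997.

\bibitem{ES}
H.~Edelsbrunner and R.~Seidel.
Voronoi diagrams and arrangements.
\emph{Discrete Comput. Geom.}, 1:25--44, 1986.

\bibitem{GJ}
M.~R. Garey and D.~S. Johnson.
The rectilinear Steiner tree problem is NP-complete.
\emph{SIAM J. Appl. Math.}, 32(4):826--834, 1977.

\bibitem{KW}
C.~Knauer and D.~Werner.
Erd\H{o}s--Szekeres and testing weak $\epsilon$-nets are NP-hard in 3 dimensions -- and what now?
arXiv:1111.5979, 2011.

\bibitem{NSLLX}
D.~Nanongkai, A.~Das~Sarma, A.~Lall, R.~J. Lipton, and J.~Xu.
Regret-minimizing representative databases.
\emph{Proc. VLDB Endowment}, 3(1):1114--1124, 2010.

\bibitem{Poljak}
S.~Poljak.
A note on stable sets and colorings of graphs.
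\emph{Comment. Math. Univ. Carolinae}, 15(2):307--309, 1974.

\bibitem{TT}
R.~Tamassia and I.~G. Tollis.
Planar grid embedding in linear time.
\emph{IEEE Trans. Circuits Syst.}, 36(9):1230--1234, 1989.

\end{thebibliography}

\end{document}
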